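\documentclass[12pt, leqno]{article}
\usepackage{amssymb,amsmath}
\evensidemargin =\oddsidemargin

\def\gg{\mathfrak g}
\def\gh{\mathfrak h}
\def\gc{\mathfrak c}
\def\gn{\mathfrak n}
\def\gu{\mathfrak u}
\def\gs{\mathfrak s}
\def\gk{\mathfrak k}
\def\gm{\mathfrak m}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\R{\mathbb R}
\def\eps{\varepsilon}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\square$\medskip}

\begin{document}

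\title{On the characters of weight modules over arbitrary Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\gg$ be any finite-dimensional Lie superalgebra. We prove a closed character formula for every simple weight $\gg$-module with finite weight multiplicities, and we determine which characters occur. The formula is a finite sum, linear in the character of one simple highest weight module. It extends a theorem of Grantcharov for Lie superalgebras of type I and for ${\bf W}(n)$. In general the highest weight vector must be replaced by a space of Laurent polynomials, and we show that the number of variables depends only on the annihilator of the module. For simple $\gg$ we deduce that all simple weight modules arise from ordinary highest weight modules by twisted localization if and only if $\gg$ is none of ${\bf S}(n)$, $\tilde{\bf S}(n)$ with $n\geq 4$, and ${\bf H}(n)$ with $n\geq 7$.
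\end{abstract}

Key words (2020 MSC): Primary 17B10, Secondary 17B35, 17B66.

\section{Introduction}

Let $\gg=\gg_0\oplus\gg_1$ be a finite-dimensional Lie superalgebra. When $\gg$ is a reductive Lie algebra, its simple weight modules with finite weight multiplicities were classified by S. Fernando \cite{F} and O. Mathieu \cite{M}. I. Dimitrov, Mathieu and I. Penkov \cite{DMP} extended Fernando's parabolic reduction to Lie superalgebras. For $\gg$ classical of type I and for $\gg={\bf W}(n)$, D. Grantcharov \cite[Section 5]{G1} expressed the characters of these modules through the composition multiplicities of Verma modules. His proof uses the fact that each of them is a twisted localization of a simple highest weight module. This fact was extended to all classical Lie superalgebras in \cite{G2}. M. Gorelik and Grantcharov \cite{GG} completed the classification in the classical case, and found character formulas for strongly typical bounded highest weight modules over the basic Lie superalgebras. See also \cite{H} for $D(2,1,a)$ and \cite{L} for current algebras.

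In this paper we remove all hypotheses on $\gg$. We also show that the natural generalization of the localization statement is false, even for simple $\gg$. The correct statement involves {\it toral highest weight modules}. These are generated by a space of Laurent polynomials $K[t_1^{\pm1},\dots,t_k^{\pm1}]$ on which the root vectors of a solvable subalgebra act as monomials. We call $k$ the rank; the modules of rank zero are the ordinary highest weight modules. We prove that every simple weight module $M$ is an iterated twisted localization of a toral highest weight module $L$, and that
$$\ch M=\frac{\kappa}{\prod_{\alpha\in B}(1-e^{\alpha})}\ \sum_{\nu} n_\nu\,\ell(\nu)^d\sum_{\beta\in\Lambda}e^{\sigma+\nu+\beta}.$$
Here the sum over $\nu$ is finite, the $n_\nu$ are the coefficients of the numerator of $\ch L$, $\ell$ is a linear function, and the remaining data are read off from the roots which act injectively. In contrast with \cite{G1}, neither Kazhdan-Lusztig multiplicities of a Levi subalgebra nor the degrees of its torsion-free modules are needed. Like the theorem of \cite{G1}, our result reduces the character problem to highest weight modules. We do not compute the characters of the latter.

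Section 2 treats supports and localization. The use of the cone of injective roots goes back to \cite{F} and \cite{DMP}, and twisted localization to \cite{M}. In Section 3 we prove the reduction to toral highest weight modules. We twist along one root at a time, as was done for affine Lie algebras in \cite{DG} and \cite{HL}. The toral modules are analogues of the loop modules of \cite{CP}. In Section 4 we show that the rank depends only on the annihilator of $M$, and we list the simple Lie superalgebras for which positive rank occurs. The character formula is proved in Section 5. The limit argument used there is modelled on Weyl's dimension formula and on A. Joseph's work on Goldie rank polynomials \cite{J}.

\section{Supports and Localization of Weight Modules}

\subsection{Notations and Conventions}

We work over an algebraically closed field $K$ of characteristic zero, and $\N=\{0,1,2,\dots\}$. Put $U=U(\gg)$ and fix a Cartan subalgebra $\gh$ of $\gg_0$. All $\gg$-modules are $\Z_2$-graded. For $\mu\in\gh^*$ we write $M^\mu$ for the generalized weight space of $M$. A {\it weight module} is a module $M=\oplus_\mu M^\mu$ with $\dim M^\mu<\infty$ for all $\mu$. Its character $\ch M=\sum\dim M^\mu e^\mu$ is also viewed as a function of $\mu$. If $\gh$ acts semisimply on $\gg$, it acts semisimply on each simple weight module, so the modules of \cite{G1} are included.

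The {\it roots} are the nonzero weights of $\gg$. They generate a lattice $Q\subseteq\gh^*$, and we set $Q_\R=\R\otimes_\Z Q$. The torus $T=\Hom(Q,K^\times)$ acts on $\gg$ by automorphisms. A {\it root vector} is always even: it is a nonzero element of some $\gg_0^\alpha$ with $\alpha\neq0$. A root vector $x$ is ad-nilpotent, so in any module the vectors killed by a power of $x$ form a submodule. Hence on a simple module $x$ is either injective or locally nilpotent.

A homomorphism $\ell:Q\to\Z$ gives a decomposition $\gg=\gn^-\oplus\gc\oplus\gn^+$ according to the sign of $\ell$ on the weights. The support of a simple weight module $M$ lies in one $Q$-coset, to which we extend $\ell$ by choosing a base point. If $\ell$ is bounded above on $\supp M$, the {\it top} of $M$ is the sum $\Omega$ of the weight spaces on which $\ell$ is maximal. It is a simple $\gc$-module, $\gn^+\Omega=0$, and $M=U(\gn^-)\Omega$.

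\subsection{The cone of a simple weight module}

Let $M$ be a simple weight module. Denote by $\Inj(M)$ the set of weights of the root vectors which are injective on $M$, and put
$$C(M)=\R_{\geq0}\Inj(M)\subseteq Q_\R,\qquad E(M)=C(M)\cap-C(M).$$
Let $\Lambda(M)$ be the monoid generated by $\Inj(M)\cap E(M)$. It generates the face $E(M)$ of $C(M)$ as a cone. Therefore it is a subgroup of finite index in $Q\cap E(M)$. We say that $\ell$ is {\it adapted} to $M$ if it vanishes on $E(M)$, is negative on $\Inj(M)\setminus E(M)$, and vanishes on no root outside $E(M)$. Such $\ell$ exist because the rational cone $C(M)/E(M)$ contains no line.

\begin{lemma}\label{cone}
Let $\ell$ be adapted to the simple weight module $M$.

(i) There is a finite set $F$ such that $\supp M+\N\Inj(M)\subseteq\supp M\subseteq F+\N\Inj(M)$. In particular $\ell$ is bounded above on $\supp M$, and $\beta\in Q$ lies in $C(M)$ whenever $\mu+\N\beta\subseteq\supp M$ for some $\mu$.

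(ii) Let $V$ be a $\gc_0$-submodule of $M$. Then $\ch V$ is $\Lambda(M)$-periodic. An injective operator on $V$ which is homogeneous of weight in $Q\cap E(M)$ is bijective. If $V\neq0$, then $V$ has a simple $\gc_0$-submodule.
\end{lemma}
\begin{proof}
(i) The first inclusion is clear. Order a basis of $\gg$ consisting of weight vectors so that the even vectors with weights in $\Inj(M)$ come first. The other basis vectors are odd or act locally finitely. So the PBW monomials in these other vectors, applied to a fixed weight vector of $M$, span a finite-dimensional space. Let $F$ be the set of its weights.

(ii) The function $\ch V$ does not decrease along the elements of $\Inj(M)\cap E(M)$, and these generate the group $\Lambda(M)$ as a monoid. This gives periodicity. Bijectivity follows because each element of $Q\cap E(M)$ has a positive multiple in $\Lambda(M)$. Finally, a submodule generated by a weight vector is supported on finitely many $\Lambda(M)$-cosets, so by periodicity it has finite length.
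\end{proof}

\subsection{Twisted localization along a root vector}

Let $x$ be a root vector of weight $\gamma$. Its powers form an Ore set in $U$; let $U_x$ be the localization. For $s\in K$ the formula
$$\Theta_s(u)=\sum_{i\geq0}\binom{-s}{i}(\ad x)^i(u)\,x^{-i}$$
defines an automorphism of $U_x$. It is polynomial in $s$, it equals $x^{-s}ux^s$ for $s\in\Z$, and $\Theta_s\Theta_{s'}=\Theta_{s+s'}$ (see \cite[Section 4]{M}). For a $\gg$-module $X$ put $D_xX=U_x\otimes_UX$. The {\it twisted localization} $\Psi_x^sX$ is the space $D_xX$ with $u$ acting by $\Theta_s(u)$. If $I$ is a two-sided ideal of $U$, then $U_xI=IU_x$ contains $\Theta_s(I)$. Hence
\begin{equation}\label{ann}
\Ann X\subseteq\Ann\Psi_x^sX.
\end{equation}

We call $x$ {\it admissible} for a simple weight module $L$ if it is injective on $L$ and each sequence $\dim L^{\mu+j\gamma}$, $j\in\N$, is bounded. Then $D_xL$ is a weight module, and it is simple over $U_x$. The characteristic polynomial of $\Theta_s(H)$, $H\in\gh$, on $(D_xL)^\mu$ is known for $s\in\Z$, hence for all $s$. It shows that $(D_xL)^\mu$ is the weight space of $\Psi^s_xL$ of weight $\mu+s\gamma$. Thus
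\begin{equation}\label{step}
\dim(\Psi_x^sL)^{\mu+s\gamma}=\max_{j\in\Z}\dim L^{\mu+j\gamma},
\end{equation}
and the maximum is attained for all large $j$.

\begin{lemma}\label{socle}
Let $x$ be admissible for $L$.

(i) Each $\Psi_x^sL$ has a smallest nonzero submodule $L'$, and $D_xL'=\Psi_x^sL$.

(ii) $\Psi_x^sL$ is simple for all $s$ outside finitely many cosets of $\Z$.

(iii) If $M=\Psi_x^sL$ is simple, then $\Ann M=\Ann L$ and $C(M)=C(L)+\R\gamma$.
\end{lemma}
\begin{proof}
Fix a nonzero weight space $W=(D_xL)^\mu$ and consider the condition
$$(*_s)\qquad\Theta_s(U^{-\gamma})\,xW=W.$$
For large $j\in\N$ we have $x^jW=L^{\mu+j\gamma}$. Since $L$ is simple, $U^{-\gamma}x^{j+1}W=x^jW$, which is $(*_j)$. But $(*_s)$ says that a matrix with entries polynomial in $s$ has maximal rank. So it fails for only finitely many $s$.

Now $\Theta_s(u)x^{j+1}=x^j\Theta_{s+j}(u)x$. If $(*_{s+j})$ holds, then a submodule of $\Psi_x^sL$ containing $x^{j+1}W$ also contains $x^jW$. A nonzero submodule $X$ satisfies $\cup_jx^{-j}X=\Psi_x^sL$ by simplicity over $U_x$, so it contains $x^jW$ for all large $j$. Choose $j_0$ such that $(*_{s+j})$ holds for all $j\geq j_0$. Then $X\supseteq x^{j_0}W$, which proves (i). If $(*_{s+j})$ holds for all $j\in\Z$, then $X$ contains all the spaces $x^jW$, and these generate $\Psi_x^sL$ over $U$. This proves (ii).

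The first claim of (iii) follows from (\ref{ann}), since $L\subseteq\Psi_x^{-s}M$. The second follows from Lemma \ref{cone}, (i), since $\supp M=\supp L+\Z\gamma+s\gamma$.
\end{proof}

We say that $M$ {\it lies over} $L$ if there are simple weight modules $M=M_0,M_1,\dots,M_p=L$ with $M_{i-1}\simeq\Psi_{x_i}^{s_i}M_i$, where $x_i\in\gg_0^{\gamma_i}$ is admissible for $M_i$. We then put $\sigma=\sum s_i\gamma_i$. A {\it bounded pair} $(L,E)$ consists of a simple weight module $L$ and the linear span $E$ of a face of $C(L)$, such that $\ch L$ is bounded on each coset of $Q\cap E$.

\begin{proposition}\label{over}
(i) Let $M$ lie over $L$, and put $E=E(M)$. Then $(L,E)$ is a bounded pair. If $\Lambda$ is the lattice generated by $\Inj(L)\cap E$, then
\begin{equation}\label{sup}
\dim M^{\mu+\sigma}=\max_{\beta\in\Lambda}\dim L^{\mu+\beta}.
\end{equation}

(ii) For each bounded pair $(L,E)$ there is a module $M$ lying over $L$ with $E(M)=E$.
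\end{proposition}
\begin{proof}
(i) By Lemma \ref{socle} we have $C(M_i)=C(L)+\sum_{j>i}\R\gamma_j$, and all $\gamma_j$ lie in $E$. A function adapted to $M$ is nonpositive on $C(L)$ and cuts out $C(L)\cap E$, which is therefore a face. Moreover $C(M_i)\cap E=(C(L)\cap E)+\sum_{j>i}\R\gamma_j$. Since $\gamma_i\in C(M_i)\cap E$, descending induction shows that all $\gamma_i$ lie in the span of this face. Taking $i=0$ we see that the face spans $E$. So $\Lambda$ has finite index in $Q\cap E$.

Let $f_i(\mu)=\dim M_i^{\mu+\sigma_i}$, where $\sigma_i=\sum_{j>i}s_j\gamma_j$. By (\ref{step}), $f_i\leq f_{i-1}$ and $f_{i-1}(\mu)=f_i(\mu+j\gamma_i)$ for large $j$. Hence $f_0$ does not decrease along any $\alpha\in\Inj(L)$. If moreover $\alpha\in E$, a positive multiple of $\alpha$ is a period of $f_0$, so $\alpha$ itself is a period. Thus $f_p(\mu+\beta)\leq f_0(\mu)$ for all $\beta\in\Lambda$. Choosing successively large integers $j_1,\dots,j_p$ with $j_i\gamma_i\in\Lambda$, we get $f_0(\mu)=f_p(\mu+\sum j_i\gamma_i)$. This proves (\ref{sup}) and the boundedness.

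(ii) If $E\neq E(L)$, choose an injective root vector $x$ with weight in $E\setminus E(L)$. It is admissible. By Lemma \ref{socle} and (\ref{step}), for suitable $s$ the pair $(\Psi_x^sL,E)$ is again bounded, and $E(\Psi_x^sL)$ is larger than $E(L)$. Repeat.
\end{proof}

For reductive Lie algebras (\ref{sup}) is Mathieu's formula, \cite[Theorem 13.3]{M}.

\section{Toral Highest Weight Modules}

A {\it toral datum} is a pair $(\ell,\chi)$, where $\ell:Q\to\Z$ is such that $\gc_0$ is solvable, and $\chi\in\gc_0^*$ satisfies the following conditions.

\medskip
(T1) $\chi([a,b])=0$ if $a,b$ both lie in $\gh$ or are both root vectors of $\gc_0$, and $\chi([H,a])=\alpha(H)\chi(a)$ for $H\in\gh$, $a\in\gc_0^\alpha$, $\alpha\neq0$.

(T2) The monoid $\Lambda_\chi$ generated by the roots $\alpha$ with $\chi(\gc_0^\alpha)\neq0$ is a group, and all roots of $\gc$ lie in $\R\Lambda_\chi$.

\medskip\noindent
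The {\it rank} of the datum is $\rk\Lambda_\chi$. Let $V_\chi=\oplus_{\beta\in\Lambda_\chi}Kt^\beta$ be the group algebra of $\Lambda_\chi$. By Lie's theorem all roots vanish on $\gh\cap[\gc_0,\gc_0]$. Therefore (T1) says exactly that the formulas
$$H\cdot t^\beta=(\chi+\beta)(H)\,t^\beta,\qquad a\cdot t^\beta=\chi(a)\,t^{\alpha+\beta}\qquad(H\in\gh,\ a\in\gc_0^\alpha,\ \alpha\neq0)$$
make $V_\chi$ a $\gc_0$-module. By (T2) this module is simple. We give it either parity, and let $\gn^+$ act by zero. A {\it toral highest weight module} is a simple quotient of
\begin{equation}\label{verma}
U\otimes_{U(\gc_0\oplus\gn^+)}V_\chi .
\end{equation}
By the PBW theorem (\ref{verma}) is a weight module. It is cyclic, so it has simple quotients, and $V_\chi$ embeds in each of them.

In rank zero $\ell$ vanishes on no root, $\gc_0=\gh$, and $\dim V_\chi=1$. We then get the usual simple highest weight modules, which we call {\it ordinary}. The smallest example of rank one is the module $K[t^{\pm1}]$ over the Lie algebra spanned by $t\frac{d}{dt}$, $t$ and $t^{-1}$.

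\begin{proposition}\label{wall}
Let $M$ be a simple weight module which is not a toral highest weight module. Then there are a root vector $x$, bijective on $M$, and $s\in K$ such that $\Psi_x^sM$ is not simple.
\end{proposition}
\begin{proof}
Let $\ell$ be adapted to $M$. In each of two cases we find root vectors $x,y\in\gc_0$ with $x$ bijective on $M$, a nonzero $\gc_0$-submodule $V\subseteq M$, and a bijective operator $z$ on $V$ commuting with $x$ and $y$. They will be such that $z^{-1}\Theta_s(y)x$ preserves a nonzero weight space $W$ of $V$, and
$$q(s)=\det\big(z^{-1}\Theta_s(y)x\,|_W\big)$$
is a nonconstant polynomial.

\smallskip
{\it Case 1: $\gc_0$ is not solvable.} A reductive group of automorphisms of a Lie algebra preserves some Levi subalgebra \cite{Mo}. Applying this to $T$, we find in $\gc_0$ an $\mathfrak{sl}(2)$-triple $x\in\gc_0^\gamma$, $y\in\gc_0^{-\gamma}$, $H=[x,y]\in\gh$. Suppose that both $x$ and $y$ are locally nilpotent on $M$. Then each string $\oplus_jM^{\mu+j\gamma}$ is a sum of finite-dimensional $\mathfrak{sl}(2)$-modules with finite-dimensional $H$-eigenspaces, so it is finite-dimensional. This contradicts periodicity, as $\gamma\in E(M)$. We may therefore assume that $x$ is injective, and then it is bijective by Lemma \ref{cone}. Take $V=M$ and $z=1$. Since $\Theta_s(y)x=yx-sH-s(s+1)$, the polynomial $q$ is not constant.

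\smallskip
{\it Case 2: $\gc_0$ is solvable.} Let $V$ be a simple $\gc_0$-submodule of the top of $M$, contained in one parity component. For $H\in\gh$ let $H'$ be the operator which equals $H-\mu(H)$ on $V^\mu$. Let $\gk\subseteq\End V$ be spanned by $1$, the operators $H'$, and the images of the root vectors of $\gc_0$. We have
$$[H_1',H_2']=[H_1,H_2],\qquad[H',a]=[H,a]-\alpha(H)a\quad(a\in\gc_0^\alpha).$$
Also $H-H'$ is a scalar for $H\in\gh\cap[\gc_0,\gc_0]$. So $\gk$ is a $Q$-graded solvable Lie algebra. It is spanned by ad-nilpotent elements, hence nilpotent. The module $V$ has no proper nonzero graded $\gk$-submodules.

Suppose that $\gk$ is abelian. The associative algebra $R$ which it generates is commutative, and $V$ is a free graded $R$-module of rank one. So all nonzero homogeneous elements of $R$ are invertible and $R^0=K$. Thus $R$ is the group algebra of a sublattice $\Lambda'\subseteq Q$, and the nilpotent operators $H'$ vanish. Each root vector $a\in\gc_0^\alpha$ acts as $\chi(a)t^\alpha$ for some scalar $\chi(a)$. Let $\chi|_\gh$ be a weight of $V$. Then $\Lambda_\chi=\Lambda'$ contains $\Lambda(M)$, so $(\ell,\chi)$ is a toral datum and $V\simeq V_\chi$. This makes $M$ a toral highest weight module, contrary to the hypothesis.

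Hence $\gk$ is not abelian. Choose a homogeneous noncentral element $x$ in the second center of $\gk$, and a homogeneous $y\in\gk$ with $z=[x,y]\neq0$. Then $z$ is central in $\gk$, so it is bijective on $V$, and
$$[x,z^{-1}y]=1=[z^{-1}x,y].$$
Taking traces on a weight space shows that $x$ and $y$ have nonzero weights. So they come from root vectors of $\gc_0$, which we denote by the same letters. If $x$ were locally nilpotent on $V$, we would have $V=K[z^{-1}y]\otimes\ker x$. Then $z^{-1}y$ would be injective and not surjective, contrary to Lemma \ref{cone}. Therefore $x$ is injective on $M$, and so it is bijective on both $M$ and $V$. On $V$ we have $z^{-1}\Theta_s(y)x=z^{-1}yx-s$, so $q$ is not constant.

\smallskip
In either case choose a zero $s$ of $q$ such that none of $s-1,s-2,\dots$ is a zero. The operator $z^{-1}\Theta_s(y)$ maps $x^{j+1}W$ to $x^jW$, and it does so bijectively if and only if $q(s+j)\neq0$. Thus $\Theta_s(y)$ has a kernel on $xW$, while all its powers are injective on $W$. The root vector $y$ is neither injective nor locally nilpotent on $\Psi_x^sM$, so this module is not simple.
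\end{proof}

\begin{theorem}\label{descent}
Every simple weight module $M$ lies over a toral highest weight module, by a chain of at most $\dim E(M)$ twisted localizations.
\end{theorem}
\begin{proof}
Suppose that $M$ is not itself a toral highest weight module. Take $x\in\gg_0^\gamma$ and $s$ as in Proposition \ref{wall}, and let $M_1$ be the smallest nonzero submodule of $\Psi_x^sM$. By Lemma \ref{socle}, $M\simeq\Psi_x^{-s}M_1$ and $C(M)=C(M_1)+\R\gamma$. Since $M_1\neq D_xM_1$, the operator $x$ is not bijective on $M_1$. So $\gamma\notin E(M_1)$ by Lemma \ref{cone}, and $\dim E(M_1)<\dim E(M)$. We conclude by induction.
\end{proof}

\section{On the Annihilators of Weight Modules}

In this section we decide when the module of Theorem \ref{descent} is ordinary. Let $\gu=[\gg_0,\rad\gg_0]$. This nilpotent ideal of $\gg_0$ acts nilpotently on every finite-dimensional $\gg_0$-module. Let $T_0$ be the image of $T$ in $\Aut\gg_0$. The Lie algebra $\Lie T_0+\ad\gg_0$ is spanned by $\Lie T_0$ and nilpotent derivations. So it is the Lie algebra of a connected algebraic group $G\subseteq\Aut\gg_0$.

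Fix a toral datum $(\ell,\chi)$. Then $\ell$ defines a $\Z$-grading on $\gu$; write $\gu=\gu^-\oplus\gu^0\oplus\gu^+$. The image of $\gc_0$ in $\gg_0/\rad\gg_0$ is both reductive and solvable, so it is a Cartan subalgebra. Therefore all root vectors of $\gc_0$ lie in $\gu^0$. By (T1), $\psi=\chi|_{\gu^0}$ is a character of $\gu^0$.

For any character $\varphi$ of $\gu^0$ let $F(\varphi)$ be the graded simple quotient of $U(\gu)\otimes_{U(\gu^0\oplus\gu^+)}K_\varphi$. Its $\gu^+$-invariants form its one-dimensional top. Hence $F(\varphi)$ is simple and has only scalar endomorphisms. Let $P(\varphi)\subset U(\gu)$ be its annihilator, a graded primitive ideal.

\begin{lemma}\label{fock}
If $P(\varphi)=P(\varphi')$, then $\varphi=\varphi'$.
\end{lemma}
\begin{proof}
The graded algebra ${\cal B}=U(\gu)/P(\varphi)$ has center $K$. We first show that it is generated by homogeneous elements $p_i,q_i$ satisfying the relations of a Weyl algebra. This is the proof of \cite[Theorem 4.7.9]{D}, carried out with homogeneous elements.

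We use induction on the dimension of a graded nilpotent Lie subalgebra $\gk\ni1$ which generates ${\cal B}$. The center of $\gk$ is $K$. If $\gk\neq K$, choose a homogeneous $q\notin K$ in the second center of $\gk$, and a homogeneous $p\in\gk$ with $[p,q]=1$. Since $\ad p$ and $\ad q$ are locally nilpotent, ${\cal B}=K\langle p,q\rangle\otimes{\cal B}'$, where ${\cal B}'$ is the centralizer of $p$ and $q$. The centralizer $\gk_1$ of $q$ in $\gk$ is complementary to $Kp$, is stable under $\ad p$, and lies in $K[q]\otimes{\cal B}'$. So its image under $q\mapsto0$ generates ${\cal B}'$, and the induction applies.

Taking the trace on the top of $F(\varphi)$ shows that $\deg p_i=-\deg q_i\neq0$. We may assume that $\deg p_i>0$. Then the tops of $F(\varphi)$ and $F(\varphi')$ are killed by all $p_i$. Both modules are therefore isomorphic to ${\cal B}/\sum{\cal B}p_i$, with the tops corresponding to $K\cdot1$. Hence $\varphi=\varphi'$.
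\end{proof}

\begin{lemma}\label{stab}
$T_0$ is a maximal torus of $G$, and the maximal tori of the stabilizer of $P(\psi)$ in $G$ have dimension $\dim T_0-\rk\Lambda_\chi$.
\end{lemma}
\begin{proof}
Let $S\subseteq T_0$ be the identity component of the common kernel of the characters in $\Lambda_\chi$. Its centralizer $Z$ in $G$ is connected. By (T2),
$$\Lie Z=\Lie T_0+\ad\gc_0=\Lie T_0+\gm,$$
where $\gm$ is spanned by the $\ad a$, for root vectors $a\in\gc_0$, and by the nilpotent parts of the $\ad H$, $H\in\gh$. So $Z$ is solvable, and $Z=T_0\ltimes Z_u$ with $Z_u$ unipotent and $\Lie Z_u=\gm$. Every torus containing $S$ lies in $Z$. In particular $T_0$ is maximal in $G$.

The function $\ell$ defines a cocharacter of $S$, so $Z$ preserves the grading of $\gu$. Hence $gP(\psi)=P(g\psi)$ for $g\in Z$. By Lemma \ref{fock}, $P(\psi)$ and $\psi$ have the same stabilizer in $Z$. By (T1), $\gm$ annihilates $\psi$; here we use that the roots vanish on $\gu\cap\gh$. So the identity component of this stabilizer is $S\ltimes Z_u$. Thus $S$ is a maximal torus in the stabilizer of $P(\psi)$ in $G$.
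\end{proof}

\begin{lemma}\label{radical}
Let $L$ be a toral highest weight module with datum $(\ell,\chi)$, and let $J=\cap_{g\in G}\,gP(\psi)$. Then $J^j\subseteq U(\gu)\cap\Ann L\subseteq J$ for some $j$.
\end{lemma}
\begin{proof}
Let $\pi$ be the projection of the degree zero part of $U(\gu)$ onto $U(\gu^0)$ along $U(\gu)\gu^+$. An element $u$ of degree zero acts on the top of $F(\psi)$ by the scalar $\psi(\pi u)$. It acts on $V_\chi$ as multiplication by the Laurent polynomial $t\mapsto\psi(\pi(t\cdot u))$, $t\in T$.

Let $u\in U(\gu)\cap\Ann L$ be homogeneous. Then $\psi(\pi(aub))=0$ whenever $a,b\in U(\gu)$ are homogeneous and $aub$ has degree zero. Hence $u\in P(\psi)$. The ideal $U(\gu)\cap\Ann L$ is $Q$-graded and $\ad\gg_0$-stable, so it is $G$-stable. Therefore it lies in $J$.

For the other inclusion, let $L_1$ be a simple $\gg_0$-quotient of a parity component of $L$. It exists because $L$ is finitely generated over $U(\gg_0)$. Let $V_1$ be the top of $L_1$. By the PBW theorem and Lie's theorem, each $\ell$-homogeneous component of (\ref{verma}) has a finite $\gc_0$-filtration with simple quotients $K_\nu\otimes V_\chi$, where $\gu^0$ acts trivially on $K_\nu$. So $V_1\simeq V_\chi$ as $\gu^0$-modules. Since $J$ is $T$-stable and contained in $P(\psi)$, its degree zero part kills $V_1$. Since $J$ is $\ad\gg_0$-stable, the subspace
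$$JL_1=JU(\gn_0^-)V_1=U(\gn_0^-)JV_1$$
is a $\gg_0$-submodule. It does not meet $V_1$, so it is zero. Finally, $L$ embeds in $\Hom_{U(\gg_0)}(U,L_1)$, which is isomorphic to $(\bigwedge\gg_1)^*\otimes L_1$ over $\gg_0$. As a $\gu$-module the latter has a finite filtration with quotients $L_1$. So it is killed by a power of $J$.
\end{proof}

\begin{theorem}\label{rank}
Let $M$ be a simple weight module lying over a toral highest weight module $L$. The rank of $L$ depends only on $\Ann M$. The following conditions are equivalent:

(i) $L$ is ordinary;

(ii) $\Ann M$ is the annihilator of an ordinary simple highest weight module;

(iii) $M$ is a subquotient of an iterated twisted localization of an ordinary simple highest weight module.
\end{theorem}
\begin{proof}
We use the theorem of Dixmier and Conze: for nilpotent $\gu$, the Dixmier map is an $\Aut\gu$-equivariant homeomorphism from the space of coadjoint orbits in $\gu^*$ onto the space of primitive ideals of $U(\gu)$ (see \cite[Chapter 6]{D} and \cite{C}).

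Recall that $\Ann M=\Ann L$. Let $L'$ be a toral highest weight module with $\Ann L'\subseteq\Ann L$, and mark the objects attached to it by primes. Let $f,f'\in\gu^*$ correspond to $P(\psi)$ and $P(\psi')$. The ideal $J$ is semiprime, so Lemma \ref{radical} gives $J'\subseteq J\subseteq P(\psi)$. Thus $P(\psi)$ lies in the closure of the $G$-orbit of $P(\psi')$. Since $G\supseteq\exp(\ad\gu)$, it follows that $f\in\overline{Gf'}$.

If $\Ann L'=\Ann L$, the two orbits have the same closure, so they coincide. By Lemma \ref{stab}, $L$ and $L'$ then have the same rank. This proves the first claim and the equivalence of (i) and (ii). Clearly (i) implies (iii).

Assume (iii). By (\ref{ann}) we may take $L'$ above to be ordinary. Then $T_0$ fixes $P(\psi')$, so $T_0f'\subseteq\exp(\ad\gu)f'$. Let $T_0B_u$ be a Borel subgroup of $G$ with unipotent radical $B_u$. Then $T_0B_uf'=B_uf'$, and this set is closed, being an orbit of a unipotent group on an affine variety. Since $G/T_0B_u$ is complete, $Gf'$ is closed too. Hence $f\in Gf'$, and $L$ has rank zero by Lemma \ref{stab}.
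\end{proof}

So all simple weight $\gg$-modules lie over ordinary highest weight modules if and only if $\gg$ has no toral datum of positive rank. This is a condition on $\gg_0$ alone. Indeed, in a datum for $\gg_0$ we may replace $\ell$ by any function on $Q$ which vanishes on $\Lambda_\chi$ and on no root outside $\R\Lambda_\chi$.

\begin{theorem}\label{simple}
Let $\gg$ be simple. There is a simple weight $\gg$-module which lies over no ordinary highest weight module if and only if $\gg$ is ${\bf S}(n)$ with $n\geq4$, $\tilde{\bf S}(n)$ with $n\geq4$ even, or ${\bf H}(n)$ with $n\geq7$.
\end{theorem}
\begin{proof}
By Kac's classification \cite{K}, either $\gg_0$ is reductive, or $\gg$ is one of ${\bf W}(n)$, $n\geq3$; ${\bf S}(n)$ or $\tilde{\bf S}(n)$, $n\geq4$; ${\bf H}(n)$, $n\geq5$. In the latter cases $\gg_0=\gs\oplus\gg^{(2)}\oplus\gg^{(4)}\oplus\dots$ is graded, with $\gs=\mathfrak{gl}(n)$, $\mathfrak{sl}(n)$, $\mathfrak{so}(n)$ respectively, and $\gu=\oplus_{i\geq2}\gg^{(i)}$. We take for $\gh$ the centralizer in $\gg_0$ of the diagonal Cartan subalgebra of $\gs$.

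For a datum of positive rank, the root vectors of $\gc_0$ lie in $\gu$ and their weights satisfy a linear relation with positive coefficients. This is impossible if $\gg_0$ is reductive, since then $\gu=0$. It is impossible for ${\bf W}(n)$, where the weights of $\gu$ are positive on the Euler vector field. For ${\bf H}(5)$ and ${\bf H}(6)$ we have $\gu=\bigwedge^4K^n$. Every nonzero weight of $\gu$ is then a root of $\gs$, so $\gc_0$ would not be solvable.

In the remaining cases we exhibit a nonempty set $\Gamma$ of nonzero weights of $\gg^{(2)}$ which satisfy a linear relation with all coefficients positive, and whose span contains no root of $\gs$. This suffices. Choose $\ell$ vanishing on $\Gamma$ and on no root outside $\R\Gamma$; then $\gc_0$ is solvable. Let $\chi$ be nonzero on $(\gg^{(2)})^\alpha$ for each $\alpha\in\Gamma$, and zero on all other weight spaces of all graded components of $\gc_0$. Then (T2) is clear, and (T1) holds because $\chi$ vanishes on $[\gu^0,\gu^0]\subseteq\oplus_{i\geq4}\gg^{(i)}$.

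For ${\bf H}(n)$ we have $\gg^{(2)}=\bigwedge^4K^n$. Take $\Gamma=\{\pm(\eps_1+\eps_2+\eps_3)\}$ if $n=7$, and $\Gamma=\{\pm(\eps_1+\eps_2+\eps_3+\eps_4)\}$ if $n\geq8$.

The superalgebras ${\bf S}(n)$ and $\tilde{\bf S}(n)$ have the same even part, and here $\sum\eps_i=0$. For distinct $a,b,c,e$, the divergence-free vector fields $\xi_a\xi_b(\xi_c\partial_c-\xi_e\partial_e)$ and $\xi_a\xi_b\xi_c\partial_e$ lie in $\gg^{(2)}$. Their weights are $\eps_a+\eps_b$ and $\eps_a+\eps_b+\eps_c-\eps_e$. Put $\beta_i=\eps_{2i-1}+\eps_{2i}$ for $1\leq i\leq n/2$. If $n$ is even, let $\Gamma=\{\beta_i\}$; then $\sum\beta_i=0$. If $n$ is odd, add to the $\beta_i$ the two weights
$$\beta'=\eps_n+\eps_2+\eps_3-\eps_1,\qquad\beta''=\eps_n+\eps_1+\eps_4-\eps_2;$$
then $\beta'+\beta''+\beta_2+2\sum_{i\neq2}\beta_i=0$. In both cases $\Gamma$ vanishes on the regular element ${\rm diag}(1,-1,2,-2,\dots)$, whose last entry is $0$ when $n$ is odd. So $\R\Gamma$ contains no root of $\gs$.
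\end{proof}

\section{A Closed Character Formula}

We attach the following data to a bounded pair $(L,E)$. Put
$$\Sigma=\Inj(L)\cap E,\qquad\Lambda=\Z\Sigma,\qquad\Lambda^+=\Lambda\cap\R_{\geq0}\Sigma,\qquad\Lambda_0=\Lambda(L).$$
Note that $\Lambda_0=0$ if $L$ is ordinary. Choose $\ell_E:Q\to\Z$ which vanishes on $E$, is negative on $\Inj(L)\setminus E$, and vanishes on no root outside $E$. Choose $\ell$ adapted to $L$ and having the same sign as $\ell_E$ on the roots outside $E$. Such an $\ell$ is obtained by adding a large multiple of $\ell_E$ to any adapted function.

List the weights of $\gn_0^-$ with their multiplicities. Let $A$ consist of those in $E$, and $B$ of the others. Choose an integer $m>0$ with $mA\subseteq\Lambda$, and define integers $n_\nu$ by
\begin{equation}\label{num}
\prod_{\alpha\in A}(1-e^{m\alpha})\prod_{\alpha\in B}(1-e^\alpha)\cdot\ch L=\sum_\nu n_\nu e^\nu.
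\end{equation}
Let $r=\dim E/E(L)$ and $d=|A|-r$. Since $A\supseteq\Sigma\setminus E(L)$, we have $d\geq0$. Finally, set
$$v=\lim_{\tau\to0^+}\tau^r\sum_{\beta\in\Lambda^+/\Lambda_0}\exp(\tau\ell(\beta)),\qquad\kappa=\Big(d!\;v\prod_{\alpha\in A}m|\ell(\alpha)|\Big)^{-1}.$$
The limit exists and is positive. It is a limit of Riemann sums for $\exp\ell$ over the $r$-dimensional cone $\R_{\geq0}\Sigma/E(L)$, on which $\ell$ is negative away from the origin. If $\Lambda^+/\Lambda_0$ is a free monoid with basis $\beta_1,\dots,\beta_r$, then $v=\prod|\ell(\beta_i)|^{-1}$.

\begin{lemma}\label{finite}
The function $\nu\mapsto n_\nu$ is $\Lambda_0$-periodic, and is supported on finitely many $\Lambda_0$-cosets.
\end{lemma}
\begin{proof}
Periodicity follows from Lemma \ref{cone}. The top of $L$ is simple over $\gc$, so $L$ is generated over $U(\gn_0^-\oplus\gc_0)$ by finitely many weight vectors. The associated graded module is a finitely generated $Q$-graded module over the symmetric algebra $S(\gn_0^-\oplus\gc_0)$, with character $\ch L$. Its Koszul homology with respect to $\gn_0^-$ is finitely generated over $S(\gc_0)$. So this homology is supported on finitely many cosets of $Q\cap E(L)$, hence of $\Lambda_0$. Its Euler characteristic is $\prod_{\alpha\in A\cup B}(1-e^\alpha)\ch L$, and (\ref{num}) is a Laurent polynomial multiple of this.
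\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
Let $\gg$ be a finite-dimensional Lie superalgebra and $M$ a simple weight $\gg$-module. Then $M$ lies over a toral highest weight module $L$, the pair $(L,E(M))$ is bounded, and
\begin{equation}\label{char}
\ch M=\frac{\kappa}{\prod_{\alpha\in B}(1-e^\alpha)}\ \sum_{\nu\ {\rm mod}\ \Lambda_0}n_\nu\,\ell(\nu)^d\sum_{\beta\in\Lambda}e^{\sigma+\nu+\beta}.
\end{equation}
The sum over $\nu$ is finite, and each $(1-e^\alpha)^{-1}$ stands for $\sum_{j\geq0}e^{j\alpha}$. Conversely, for every bounded pair $(L,E)$ the right hand side of (\ref{char}) is, for some $\sigma$, the character of a simple weight module.

The module $L$ is ordinary if and only if $\Ann M$ is the annihilator of an ordinary simple highest weight module. This holds for all $M$ if $\gg_0$ is reductive, or if $\gg$ is ${\bf W}(n)$, ${\bf H}(5)$ or ${\bf H}(6)$. It fails for some $M$ over every other simple Lie superalgebra.
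\end{theorem}
\begin{proof}
In view of Theorems \ref{descent}, \ref{rank} and \ref{simple} (with its proof) and Proposition \ref{over}, it remains to prove (\ref{char}) whenever $M$ lies over a simple weight module $L$. Put $E=E(M)$ and
$$D=\prod_{\alpha\in B}(1-e^\alpha),\qquad\Phi=D\ch L,\qquad\Phi_M=De^{-\sigma}\ch M.$$
Fix a coset $\xi$ of $\Lambda$ in the $Q$-coset containing $\supp L$. By (\ref{sup}), $\Phi_M$ takes a constant value $c_\xi$ on $\xi$.

We claim that the restriction of $\Phi$ to $\xi$ is bounded, vanishes outside some translate of $\Lambda^+$, and equals $c_\xi$ on some translate of $\Lambda^+$. Since $\Lambda^+$ generates $\Lambda$, any finitely many translates of $\Lambda^+$ in $\xi$ lie in a common translate and contain a common translate. So it is enough to prove the claim with $D$ replaced by $1$, for all cosets.

Boundedness follows from (\ref{sup}). As $\ell_E$ is constant on $\xi$ and negative on $\Inj(L)\setminus\Sigma$, Lemma \ref{cone} shows that $\xi\cap\supp L$ lies in finitely many translates of $\N\Sigma$. If the maximum in (\ref{sup}) is attained at $\mu\in\xi$, it is attained on all of $\mu+\N\Sigma$. Now $\Lambda^+$ is a finite union of sets $\beta_i'-\beta_i''+\N\Sigma$ with $\beta_i',\beta_i''\in\N\Sigma$. Hence $\N\Sigma$ contains the translate $\sum\beta_i''+\Lambda^+$. The claim follows.

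The sum of $\exp(\tau\ell)$ over any translate of $\Lambda^+/\Lambda_0$ is $(v+o(1))\tau^{-r}$ as $\tau\to0^+$. So the sum over the difference of two nested translates is $o(\tau^{-r})$. Since $\Phi$ is $\Lambda_0$-periodic, the claim gives
$$\sum_{\eta\in\xi/\Lambda_0}\Phi(\eta)\exp(\tau\ell(\eta))=(c_\xi v+o(1))\,\tau^{-r}.$$
Multiply by $\prod_{\alpha\in A}(1-\exp(\tau m\ell(\alpha)))$. Using (\ref{num}) and $mA\subseteq\Lambda$, we obtain
$$\sum_{\nu\in\xi/\Lambda_0}n_\nu\exp(\tau\ell(\nu))=\Big(c_\xi v\prod_{\alpha\in A}m|\ell(\alpha)|+o(1)\Big)\tau^d.$$
The left side is a finite sum by Lemma \ref{finite}. Comparing Taylor coefficients, we find that $\sum n_\nu\ell(\nu)^j=0$ for $j<d$, and
$$c_\xi=\kappa\sum_{\nu\in\xi/\Lambda_0}n_\nu\,\ell(\nu)^d.$$
This determines $\Phi_M$. The function $\ell_E$ is bounded above on $\supp M$ and negative on $B$. So we may divide by $D$ using geometric series, which gives (\ref{char}).
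\end{proof}

\noindent
{\bf Remark.} The vanishing of the lower moments shows that (\ref{char}) does not depend on the base point used to extend $\ell$. All root vectors used above are even, so the proof applies to each parity component separately. In particular the same formula computes the supercharacter of $M$ from that of $L$.

\medskip

Suppose that $L$ is ordinary, and write $\ch L=\sum_\mu b_\mu\ch M(\mu)$. Here $M(\mu)$ is the Verma module induced from a simple $\gc$-module $V(\mu)$ of weight $\mu$. Then
$$\sum_\nu n_\nu e^\nu=\prod_{\alpha\in A}\frac{1-e^{m\alpha}}{1-e^\alpha}\ \prod_{\delta}(1+e^\delta)\ \sum_\mu b_\mu\dim V(\mu)\,e^\mu,$$
where $\delta$ runs over the weights of $\gn_1^-$ with multiplicities. Thus (\ref{char}) gives $\ch M$ in terms of the inverse matrix of Verma multiplicities, which is the input of the formula in \cite{G1}. We finish with some special cases.

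Let $\gg=\mathfrak{sl}(3)$, $E=Q_\R$, and let $L$ have highest weight $\lambda=a\omega_1$, $a\notin\N$. Then $\sum n_\nu e^\nu=e^\lambda-e^{\lambda-\alpha_2}$, $d=1$, and $\kappa=1/\ell(\alpha_2)$. The formula shows that all weight multiplicities of $M$ are equal to $1$, as expected.

Let $\gg=D(2,1,a)$. The coefficients $b_\mu$ are known for all highest weights, \cite{CW}, \cite{CCL}. So (\ref{char}) gives the characters of all simple weight modules. If $L$ is a simple Verma module and $E=Q_\R$, then $d=0$ and $\kappa=1$. The $16$ terms of the numerator fall evenly into two cosets of $\Lambda$, and we recover the multiplicity $8$ found in \cite{H}.

Let $\gg$ be any other classical Lie superalgebra, including those of type II and the queer series. Then $L$ is always ordinary, and (\ref{char}) holds with no assumption of typicality or regularity. It becomes explicit whenever the $b_\mu$ are known, for instance for the orthosymplectic highest weights treated in \cite{BW} and \cite{B}.

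Let $\gg$ be ${\bf S}(n)$ or ${\bf H}(n)$ extended by the grading derivation. As for ${\bf W}(n)$, there are no toral data of positive rank. Combining (\ref{char}) with Serganova's characters of the $\Z$-graded simple highest weight modules \cite{S}, we obtain the characters of all simple weight modules.

Let $\gg$ be one of the superalgebras listed in Theorem \ref{simple}. Then toral highest weight modules of positive rank cannot be avoided. Theorem \ref{main} reduces the character problem to the finitely many integers $n_\nu$ attached to each toral highest weight module. We have not determined these integers.

\begin{thebibliography}{DMP}

\bibitem[B]{B} H. Bao, Kazhdan-Lusztig theory of super type D and quantum symmetric pairs, Represent. Theory 21 (2017), 247--276.

\bibitem[BW]{BW} H. Bao, W. Wang, A new approach to Kazhdan-Lusztig theory of type B via quantum symmetric pairs, Ast\'erisque 402 (2018).

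\bibitem[C]{C} N. Conze, Espace des id\'eaux primitifs de l'alg\`ebre enveloppante d'une alg\`ebre de Lie nilpotente, J. Algebra 34 (1975), 444--450.

\bibitem[CCL]{CCL} C.-W. Chen, S.-J. Cheng, L. Luo, Blocks and characters of $D(2|1;\zeta)$-modules of non-integral weights, arXiv:2002.02662.

\bibitem[CP]{CP} V. Chari, A. Pressley, New unitary representations of loop groups, Math. Ann. 275 (1986), 87--104.

\bibitem[CW]{CW} S.-J. Cheng, W. Wang, Character formulae in category $\mathcal O$ for exceptional Lie superalgebras $D(2|1;\zeta)$, arXiv:1704.00846.

\bibitem[D]{D} J. Dixmier, Enveloping algebras, Graduate Studies in Mathematics 11, Amer. Math. Soc., 1996.

\bibitem[DG]{DG} I. Dimitrov, D. Grantcharov, Classification of simple weight modules over affine Lie algebras, arXiv:0910.0688.

\bibitem[DMP]{DMP} I. Dimitrov, O. Mathieu, I. Penkov, On the structure of weight modules, Trans. Amer. Math. Soc. 352 (2000), 2857--2869; erratum, 356 (2004), 3403--3404.

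\bibitem[F]{F} S. Fernando, Lie algebra modules with finite dimensional weight spaces I, Trans. Amer. Math. Soc. 322 (1990), 757--781.

\bibitem[G1]{G1} D. Grantcharov, On the structure and characters of weight modules, Forum Math. 18 (2006); arXiv:math/0409371.

\bibitem[G2]{G2} D. Grantcharov, Explicit realizations of simple weight modules of classical Lie superalgebras, Contemp. Math. 499 (2009), 141--148.

\bibitem[GG]{GG} M. Gorelik, D. Grantcharov, Simple bounded highest weight modules of basic classical Lie superalgebras, Transform. Groups 26 (2021), 893--914.

\bibitem[H]{H} C. Hoyt, Weight modules of $D(2,1,\alpha)$, arXiv:1307.8006.

\bibitem[HL]{HL} R. Huang, Y. Luo, Periods and multiplicities of simple affine weight modules, arXiv:2612.40827.

\bibitem[J]{J} A. Joseph, Goldie rank in the enveloping algebra of a semisimple Lie algebra II, J. Algebra 65 (1980), 284--306.

\bibitem[K]{K} V. Kac, Lie superalgebras, Adv. Math. 26 (1977), 8--96.

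\bibitem[L]{L} M. Lau, Classification of Harish-Chandra modules for current algebras, arXiv:1705.03989.

\bibitem[M]{M} O. Mathieu, Classification of irreducible weight modules, Ann. Inst. Fourier 50 (2000), 537--592.

\bibitem[Mo]{Mo} G. D. Mostow, Fully reducible subgroups of algebraic groups, Amer. J. Math. 78 (1956), 200--221.

\bibitem[S]{S} V. Serganova, On representations of Cartan type Lie superalgebras, Amer. Math. Soc. Transl. Ser. 2, 213 (2005), 223--239.

\end{thebibliography}

\end{document}
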